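\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf The Alon-Tarsi number of a planar graph minus a forest of maximum degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that every planar graph $G$ has a forest $F$ with $\Delta(F)\le 4$ such that $G-E(F)$ is $2$-degenerate. Hence $G-E(F)$ has Alon-Tarsi number at most $3$, and is $3$-paintable and $3$-choosable. The bound $4$ is best possible for each of these conclusions, even if $F$ is not required to be a forest. This answers a question of Kim, Kim and Zhu, and solves a problem of Cho, Choi, Kim, Park, Shan and Zhu. It also strengthens the theorem of Gon\c{c}alves that a planar graph is the union of three forests, one of which has maximum degree at most $4$.
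\end{abstract}

\section{Introduction}

Assume $G$ is a finite simple graph. We say $G$ is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colours, $G$ has a proper colouring from these lists. The least such $k$ is the \emph{choice number} $\chi_\ell(G)$. Its on-line version, in which the lists are revealed one colour at a time, is the \emph{paint number} $\chi_P(G)$, and $G$ is \emph{$k$-paintable} if $\chi_P(G)\le k$. The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which $G$ has an orientation with all out-degrees less than $k$ and with different numbers of even and odd spanning Eulerian sub-digraphs, parity referring to the number of arcs. By theorems of Alon and Tarsi \cite{AT} and Schauz \cite{Schauz},
\[
\chi_\ell(G)\le \chi_P(G)\le AT(G).
\]
A graph is \emph{$d$-degenerate} if it has an acyclic orientation with all out-degrees at most $d$. An acyclic digraph has no Eulerian sub-digraph with an arc, so a $d$-degenerate graph has Alon-Tarsi number at most $d+1$.

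Thomassen \cite{Thomassen} proved that planar graphs are $5$-choosable, and Zhu \cite{Zhu} proved that they have Alon-Tarsi number at most $5$. Fewer colours suffice if a few edges at each vertex may be ignored. Grytczuk and Zhu \cite{GZ} showed that deleting a suitable matching brings the Alon-Tarsi number down to $4$. For three colours, Eaton and Hull \cite{EH} and \v{S}krekovski \cite{Skrekovski} showed that a planar graph can be coloured from any lists of size $3$ so that the monochromatic edges form a graph of maximum degree at most $2$. In the on-line setting the optimal bound is $3$ \cite{GHKZ}. In these two results the ignored edges depend on the lists. Kim, Kim and Zhu \cite{KKZ} studied what happens when they have to be chosen in advance. They proved that deleting a suitable forest, of unrestricted degree, gives Alon-Tarsi number at most $3$, and that maximum degree $3$ is not enough.

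\begin{theorem}[\cite{KKZ}]\label{thm:lower}
There is a planar graph $G$ such that $G-E(H)$ fails to be $3$-choosable for every subgraph $H$ of $G$ with $\Delta(H)\le 3$.
\end{theorem}

They asked for the smallest $d$, if there is one, such that every planar graph $G$ has a forest $F$ with $\Delta(F)\le d$ and $AT(G-E(F))\le 3$. They posed the same problem with subgraphs in place of forests, and with $3$-choosability or $3$-paintability as the conclusion.

The problem is closely related to edge decompositions. A graph is \emph{$(d,h)$-decomposable} if its edges can be partitioned into a $d$-degenerate graph and a graph of maximum degree at most $h$. Let $h_d$ be the least $h$ such that all planar graphs are $(d,h)$-decomposable. Cho, Choi, Kim, Park, Shan and Zhu \cite{CCKPSZ} proved that $h_4=1$, $h_3=2$ and $4\le h_2\le 6$, and left open the value of $h_2$, the only undetermined case. Their graph of maximum degree $6$ is not required to be a forest. The upper bounds on $h_3$ and $h_4$ were recently extended to all graphs of arboricity $3$ \cite{LBGP}, but no bound on $h_2$ holds in that generality. Han and Zhu \cite{HZ} obtained a relaxed form of $(2,3)$-decomposition, in which the degree condition is replaced by a condition on independent sets in neighbourhoods.

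Maximum degree $4$ has been reached when less is asked of the remaining graph. Gon\c{c}alves \cite{Goncalves}, confirming a conjecture of Balogh, Kochol, Pluh\'ar and Yu \cite{BKPY}, proved that the edges of a planar graph can be partitioned into three forests, one of maximum degree at most $4$. Dvo\v{r}\'ak and Mohar \cite{DM} used a partition into a graph of maximum degree at most $4$ and a graph that has an orientation with out-degrees at most $2$. Neither statement yields three colours, as $K_4$ is the union of two forests.

In this paper, we determine the optimal degree in all of these problems.

\begin{theorem}\label{thm:main}
Every planar graph $G$ has a forest $F$ with $\Delta(F)\le 4$ such that $G-E(F)$ is $2$-degenerate.
\end{theorem}

Together with Theorem~\ref{thm:lower}, this gives the following.

\begin{corollary}\label{cor:main}
Let $\mathcal P$ be any of the following properties: being $2$-degenerate, having Alon-Tarsi number at most $3$, being $3$-paintable, being $3$-choosable. The least $d$ such that every planar graph $G$ has a forest $F$ with $\Delta(F)\le d$ for which $G-E(F)$ has property $\mathcal P$ is $d=4$. The same holds with subgraphs in place of forests. In particular, $h_2=4$.
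\end{corollary}

As a $2$-degenerate graph is the union of two forests, Theorem~\ref{thm:main} also contains the theorem of Gon\c{c}alves. Our proof does not use that theorem.

The proof is an induction on near-triangulations with conditions on the boundary, as in \cite{Thomassen,KKZ,CCKPSZ}. Vertices are added one at a time along a boundary path, as in the canonical orderings of de Fraysseix, Pach and Pollack \cite{FPP}. The lower bound example in \cite{CCKPSZ}, a triangulation with a new vertex in each face, suggests that each face should be charged to one of its vertices, and we do so. Once faces are charged, the bound $4$ is attained on average, so no step of the induction can waste anything. The main new ingredient is a condition on the boundary path, called tameness, which makes this possible. Section~2 shows how to preserve this condition, and Section~3 proves Theorem~\ref{thm:main}.

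\section{Tame paths in near-triangulations}

A \emph{near-triangulation} is a simple plane graph whose outer face is bounded by a cycle and whose inner faces are triangles. Vertices not on the boundary cycle are \emph{interior}, and edges not on it are \emph{inner}. A \emph{boundary path} is a subpath $P=x_0x_1\dots x_n$ of the boundary cycle, with $n\ge 1$, that misses at least one boundary vertex. We order its vertices by $x_0<x_1<\dots<x_n$, and write $P[p,q]$ for the subpath from $p$ to $q$. For an interior vertex $u$, let $N_P(u)$ be the set of neighbours of $u$ on $P$.

\begin{definition}\label{def:tame}
Assume $P$ is a boundary path of a near-triangulation $G$. A \emph{chain} is a sequence $(u_1,S_1),\dots,(u_k,S_k)$, with $k\ge1$, such that
\begin{itemize}
\item each $u_i$ is an interior vertex, $S_i\subseteq N_P(u_i)$ and $|S_i|\ge 2$;
\item $u_iu_{i+1}\in E(G)$ and $\max S_i\le \min S_{i+1}$ for $1\le i<k$.
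\end{itemize}
Its \emph{excess} is $\sum_{i=1}^k(|S_i|-2)$. We say $P$ is \emph{tame} in $G$ if every chain has excess at most $1$.
\end{definition}

Tameness does not depend on the direction of $P$. The following facts are immediate from the definition.
\begin{itemize}
\item[(T1)] A boundary path with one edge is tame.
\item[(T2)] Assume $P$ is tame in $G$, and $Q$ is a boundary path of a near-triangulation $K$. If the interior vertices of $K$ are interior vertices of $G$, the inner edges of $K$ are edges of $G$, and the vertices of $Q$ form a subsequence of those of $P$, then $Q$ is tame in $K$.
\item[(T3)] If $P$ is not tame, then a shortest chain of excess at least $2$ has $|S_1|\ge3$ and $|S_k|\ge3$.
\end{itemize}

We say $P$ is \emph{reduced} if, for every interior vertex $u$ and every two consecutive members $p<q$ of $N_P(u)$, the cycle formed by $u$ and $P[p,q]$ bounds a face. In particular, each $N_P(u)$ is then an interval of $P$.

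Assume $P$ is reduced and $v$ is an interior vertex with $|N_P(v)|\in\{2,3\}$. Let $p=\min N_P(v)$ and $q=\max N_P(v)$. If $N_P(v)=\{p,q\}$, let $G'=G-pq$. If $N_P(v)=\{p,m,q\}$, then $m$ has degree $3$, and we let $G'=G-m$. In both cases $G'$ is a near-triangulation with boundary path
\[
P'=P[x_0,p]\;v\;P[q,x_n].
\]
The one or two inner faces of $G$ that are not faces of $G'$ are the \emph{faces below $v$}.

The next lemma finds a vertex $v$ for which $P'$ is tame, possibly after one region next to $v$ has been replaced by a single face.

\begin{lemma}\label{lem:choice}
Assume $G$ is a near-triangulation that has an interior vertex and whose boundary cycle has no chord. Assume $P$ is a tame and reduced boundary path of $G$. Then there is an interior vertex $v$ with $|N_P(v)|\in\{2,3\}$ such that $P'[x_0,v]$ is tame in $G'$ and one of the following holds.
\begin{itemize}
\item[(a)] $P'$ is tame in $G'$.
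\item[(b)] $|N_P(v)|=2$, and $v$ has an interior neighbour $t$ with $N_P(t)\neq\emptyset$ and $r:=\min N_P(t)>q$, with the following property. Let $R$ be the near-triangulation bounded by the cycle $v\,P[q,r]\,t\,v$. Let $G''$ be obtained from $G'$ by deleting $V(R)\setminus\{v,t,r\}$ and adding the boundary edge $vr$, so that $vtr$ is a face. Then $P''=P[x_0,p]\,v\,P[r,x_n]$ is tame in $G''$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $P$ from left to right with the interior of $G$ above it. List the edges between $P$ and the interior vertices from left to right: first those at $x_0$, then those at $x_1$, and so on, in clockwise order at each $x_i$. As $P$ is reduced, the edges at any one interior vertex are consecutive in this list. So the list induces a linear order $\prec$ on the set $W$ of interior vertices that have a neighbour on $P$. This order has two properties, the second by planarity.
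\begin{itemize}
\item[(W1)] If $u\prec w$, then $\max N_P(u)\le \min N_P(w)$.
\item[(W2)] Assume $u\prec w$ and $uw\in E(G)$. The vertices of $W$ strictly inside the cycle formed by $uw$ and $P[\max N_P(u),\min N_P(w)]$ are exactly those strictly between $u$ and $w$. Hence there are no edges $uw$ and $u'w'$ with $u\prec u'\prec w\prec w'$.
\end{itemize}

Let $y$ be the third vertex of the inner face containing $x_0x_1$. The boundary has no chord and $G$ has an interior vertex, so $y$ is interior. Every $u\prec y$ has $N_P(u)=\{x_0\}$.

Call $w\in W$ \emph{hot} if it is the first vertex of a chain of excess $1$. Call $w$ \emph{exposed} if there is no edge $uu'$ with $u\prec w\prec u'$ and $N_P(u)\ne\{x_0\}$. Then $y$ is exposed. Among the exposed vertices that are hot or equal to $y$, let $v$ be the last one. Then $|N_P(v)|\ge2$, and $|N_P(v)|\le 3$ because $P$ is tame.

We first show that $P'[x_0,v]$ is tame in $G'$. Suppose not, and take a shortest chain $(u_1,S_1),\dots,(u_k,S_k)$ of excess at least $2$. As $P$ is tame, some $S_i$ contains $v$, and this can only be $S_k$. By (T3), removing $v$ from $S_k$ gives a chain of $G$ of excess at least $1$, whose sets lie in $P[x_0,p]$. In particular $p\ne x_0$, so $v\neq y$ and $v$ is hot. Since $u_k$ is adjacent to $v$, we may append a chain of excess $1$ that starts at $v$. The result is a chain of $G$ of excess at least $2$, a contradiction.

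Next we define a pair $(G^*,P^*)$. If no neighbour $u\succ v$ of $v$ is hot, let $(G^*,P^*)=(G',P')$.

Otherwise, let $u\succ v$ be a hot neighbour of $v$, and let $t$ be the last neighbour of $v$ in $W$. Putting $(v,N_P(v))$ in front of a chain of excess $1$ that starts at $u$ shows that $|N_P(v)|=2$. The vertex $t$ is exposed. Indeed, suppose $ww'$ is an edge with $w\prec t\prec w'$ and $N_P(w)\neq\{x_0\}$. Then $w\prec v$ is impossible as $v$ is exposed, $w=v$ is impossible by the choice of $t$, and $w\succ v$ is impossible by (W2). So, by the choice of $v$, the vertex $t$ is not hot. Thus $v\prec u\prec t$, and (W1) gives
\[
r=\min N_P(t)\ge \max N_P(u)>\min N_P(u)\ge q .
\]
Let $(G^*,P^*)=(G'',P'')$ be as in (b). By (W2), all vertices of $W$ strictly between $v$ and $t$ have been deleted.

In both cases, no neighbour $u\succ v$ of $v$ that belongs to $G^*$ is hot. It remains to show that $P^*$ is tame in $G^*$. Suppose not, and take a shortest chain $(u_1,S_1),\dots,(u_k,S_k)$ of excess at least $2$. Each $S_i$ contains a vertex of $P$, so $u_i\in W\setminus\{v\}$. If $u_i\prec v$, then $S_i\subseteq P^*[x_0,v]$, and if $u_i\succ v$, then $S_i\subseteq P^*[v,x_n]$. As $|S_i|\ge2$, the vertices of the first kind come before those of the second kind in the chain. They are not all of the first kind, since $P'[x_0,v]$ is tame in $G'$.

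Suppose $u_i\prec v\prec u_{i+1}$ for some $i$. As $v$ is exposed, $N_P(u_i)=\{x_0\}$, and so $S_i=\{x_0,v\}$. This forces $i=1$, contrary to (T3).

Hence $u_i\succ v$ for all $i$. As $P$ is tame, some $S_i$ contains $v$, and this can only be $S_1$. By (T3), removing $v$ from $S_1$ gives a chain of $G$ of excess at least $1$, and hence exactly $1$. So $u_1$ is a hot neighbour of $v$ in $G^*$ with $u_1\succ v$, a contradiction.
\end{proof}

\section{A planar graph minus a forest of maximum degree four}

Assume $G$ is a near-triangulation. A \emph{decomposition} of $G$ is a triple $(F,D,\varphi)$ in which
\begin{itemize}
\item $F$ is a spanning forest all of whose edges are inner edges;
\item $D$ is an acyclic orientation of the other inner edges, such that boundary vertices have out-degree $0$ and interior vertices have out-degree at most $2$;
\item $\varphi$ assigns each inner face to one of its three vertices.
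\end{itemize}
The \emph{load} of a vertex $u$ is $d_F(u)+|\varphi^{-1}(u)|$. Two vertices are \emph{linked} if they lie in the same component of $F$. We prove the following stronger form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:faces}
Every plane triangulation with outer triangle $xyz$ has a decomposition in which $x$ has load at most $1$, $y$ and $z$ have load $0$, and each interior vertex has load at most $4$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, extend the given planar graph to a triangulation and apply Theorem~\ref{thm:faces}. Adding the arcs $\overrightarrow{xy}$, $\overrightarrow{xz}$ and $\overrightarrow{zy}$ to $D$ keeps it acyclic with out-degrees at most $2$. Then restrict $F$ and $D$ to the given graph.

The induction needs more general boundary conditions.

\begin{definition}\label{def:frame}
Assume $G$ is a near-triangulation whose boundary cycle $C$ has no chord. A \emph{frame} of $G$ has a boundary path $P=x_0\dots x_n$, called the \emph{base}, a \emph{left corner} $a$ and a \emph{right corner} $b\ne a$. Either $a=x_0$, and the left end is \emph{short}, or $a$ is the neighbour of $x_0$ on $C$ outside $P$, and the left end is \emph{long}. The right end is short or long in the same way, with $b$ and $x_n$ in place of $a$ and $x_0$. There are two types of frames.

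\smallskip
\noindent\emph{Type I.} The cycle $C$ has exactly one further vertex $h$, the \emph{middle corner}, which is adjacent to $a$ and $b$. One of the three corners is \emph{active} and the other two are \emph{passive}. Each long end has one \emph{reserve}, which is held either by the corner of that end or by $h$. We require that
\begin{itemize}
\item[(i)] if the corner of a long end is active, then it holds the reserve of that end;
\item[(ii)] if both ends are long, then $h$ is passive.
\end{itemize}
The \emph{capacity} of a corner is the number of reserves it holds, plus $1$ if it is active.

\smallskip
\noindent\emph{Type II.} Both ends are long and $ab\in E(C)$. The only corners are $a$ and $b$. They are both passive and have capacity $0$.

\smallskip
In both types, interior vertices have capacity $4$, and $x_1,\dots,x_{n-1}$ have capacity $3$. The vertex $x_0$ has capacity $2$ if the left end is long, and $x_n$ has capacity $2$ if the right end is long.
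\end{definition}

For example, in a frame of Type II the capacities of $a,x_0,\dots,x_n,b$ are $0,2,3,\dots,3,2,0$. In a frame of Type I with two short ends and $a$ active, the capacities of $h,x_0,\dots,x_n$ are $0,1,3,\dots,3,0$.

\begin{definition}\label{def:nice}
A decomposition of $G$ is \emph{nice} for a given frame if the following hold:
\begin{itemize}
\item[(1)] the load of each vertex is at most its capacity;
\item[(2)] no passive corner is linked to another corner, or to an end of the base other than itself.
\end{itemize}
\end{definition}

By (2), no two corners are linked in a nice decomposition.

\begin{lemma}\label{lem:main}
Assume $G$ is a near-triangulation with a frame whose base is tame in $G$. Then $G$ has a nice decomposition.
\end{lemma}

If the boundary of $G$ is a triangle, then it has a frame of Type I with two short ends in which any prescribed boundary vertex is active. The base is a single edge, so it is tame by (T1). Hence Theorem~\ref{thm:faces} follows from Lemma~\ref{lem:main}.

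We shall twice replace a part of a graph by a single face, and the following lemma puts that part back.

\begin{lemma}\label{lem:glue}
Assume $R$ is a near-triangulation with a frame of Type I whose left, middle and right corners are $s,t,r$. Assume $K^\circ$ is a near-triangulation with an inner face $f=str$, where $sr$ is a boundary edge. Let $K$ be obtained from $K^\circ$ by replacing $f$ with $R$, the edge $sr$ being replaced with the boundary path of $R$ from $s$ to $r$ that avoids $t$.

Take a decomposition of $K^\circ$ that assigns $f$ to the active corner of $R$, and a nice decomposition of $R$. Their union, with $f$ omitted, is a decomposition of $K$. Two vertices of $K^\circ$ are linked in it if and only if they were linked in $K^\circ$. The load of each of $s,t,r$ exceeds its load in $K^\circ$ by at most the number of reserves it holds in $R$.
\end{lemma}

\begin{proof}
The two graphs share only the vertices $s,t,r$, which have out-degree $0$ in $R$. So the union of the orientations is acyclic and has the required out-degrees. No two of $s,t,r$ are linked in $R$, so the union of the forests is a forest and links no new pair of vertices of $K^\circ$. The extra unit of capacity of the active corner of $R$ is paid for by omitting $f$.
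\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on the number of inner faces, with the notation of Definition~\ref{def:frame}. If there is only one inner face, then the frame is of Type I with two short ends, and we assign the face to the active corner. Assume there are more. As $C$ has no chord, $G$ has an interior vertex.

When a smaller near-triangulation is bounded by a triangle, to \emph{fill it towards} a boundary vertex $z$ means to apply the induction hypothesis with $z$ active. This gives $z$ load at most $1$ and the other two boundary vertices load $0$, and it links no two of the three.

\medskip
\noindent{\bf Case 1}: $P$ is not reduced.

There are an interior vertex $u$ and consecutive members $p<q$ of $N_P(u)$ such that the near-triangulation $R$ bounded by $u\,P[p,q]\,u$ is not a single face. The boundary of $R$ has no chord. Let $G^\circ$ be obtained from $G$ by deleting $V(R)\setminus\{p,u,q\}$ and adding the edge $pq$ if it is absent. Then $G^\circ$ inherits the frame of $G$, with $P[p,q]$ replaced by the edge $pq$. Its base is tame by (T2), so $G^\circ$ has a nice decomposition.

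Give $R$ the frame of Type I with base $P[p,q]$, two short ends and middle corner $u$, whose active corner is the vertex to which the face $puq$ of $G^\circ$ is assigned. The base is tame by (T2), so $R$ has a nice decomposition. As $R$ has no reserve, Lemma~\ref{lem:glue} gives a nice decomposition of $G$.

\medskip
\noindent{\bf Case 2}: $P$ is reduced.

Let $v$ be given by Lemma~\ref{lem:choice}, and let $p,q,G',P'$ be as in Section~2. Every chord of the boundary of $G'$ joins $v$ to a corner outside $P$. These chords divide $G'$ into near-triangulations with chordless boundaries, which we call \emph{pieces}. Each piece has fewer inner faces than $G$.

We shall give each piece a frame and decompose it. We also have to treat the faces below $v$ and the edges from $v$ to $C$. Each of these edges will be put into $F$ or oriented away from $v$. All other arcs will leave interior vertices of pieces and stay within their piece, so $D$ will be acyclic.

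The \emph{standard treatment} of the faces below $v$ is as follows. If $N_P(v)=\{p,q\}$, assign the face $pvq$ to $v$. If $N_P(v)=\{p,m,q\}$, put $vm$ into $F$ and assign both faces to $m$; then $m$ is a leaf of $F$ and has load $3$, which is its capacity. Either way, the load of $v$ grows by $1$ and no other vertex of $G'$ is affected.

\begin{claim}\label{cl:right}
Assume a piece $K$ has a frame with base $P'$ or $P'[v,x_n]$. Then $K$ has a decomposition which, together with a treatment of the faces below $v$, satisfies (1) and (2) for this frame, except that the load of $v$ may exceed its capacity in $K$ by $1$. The faces below $v$ put no load on $p$.
\end{claim}

If (a) of Lemma~\ref{lem:choice} holds, then the base is tame by (T2). Apply the induction hypothesis and the standard treatment.

Assume (b) holds, and let $t,r,R,G'',P''$ be as there. No chord of $G'$ ends at $r$, so $t$ is an interior vertex of $K$ and $R\subseteq K$. Let $K^\circ$ be obtained from $K$ by replacing $R$ with the face $vtr$, as in the definition of $G''$. Then $K^\circ$ inherits the frame of $K$. Its base is a subpath of $P''$, so it is tame by (T2), and $K^\circ$ has a nice decomposition.

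The boundary of $R$ has no chord, as $q=\max N_P(v)$ and $r=\min N_P(t)$. Give $R$ the following frame of Type I. The base is $P[q,r]$, the left end is long with corner $v$, the middle corner is $t$, and the right end is short. The reserve is held by $v$, and the active corner is the vertex to which the face $vtr$ of $K^\circ$ is assigned. The base is tame by (T2), so $R$ has a nice decomposition.

Combine the two decompositions by Lemma~\ref{lem:glue}. The reserve raises the load of $v$ by at most $1$. The vertex $q$ has load at most $2$, while its capacity in $K$ is $3$ because $q<r$. So we can assign $pvq$, the only face below $v$, to $q$. This proves Claim~\ref{cl:right}.

\medskip
In what follows, the base of each piece is $P'$, $P'[v,x_n]$, $P'[x_0,v]$, a subpath of $P$, or a single edge. For the first two we use Claim~\ref{cl:right}; this concerns at most one piece, the one containing $vq$. The other bases are tame by Lemma~\ref{lem:choice}, (T2) and (T1), so the induction hypothesis applies. If Claim~\ref{cl:right} is not used, the faces below $v$ get the standard treatment. Thus in every case we may argue as if each piece had a nice decomposition and the faces below $v$ added $1$ to the load of $v$. It remains to keep the rest of the load of $v$ at most $3$. From now on, left and right play symmetric roles.

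\begin{claim}\label{cl:close}
Assume the left end is long and $va\in E(G)$. Let $K$ be the piece bounded by $a\,P[x_0,p]\,v\,a$. We can put $vp$ into $F$ and decompose $K$ without creating a cycle in $F$, so that this gives $a$ load $0$, gives $v$ load $1$, and gives every other vertex of $K$ load at most its capacity in $G$.
\end{claim}

If $p\ne x_0$, give $K$ the frame of Type II with base $P[x_0,p]$ and corners $a,v$. Then $a$ and $v$ have load $0$ in $K$, and $p$ has load at most $2$. Adding $vp$ raises the load of $p$ to at most $3$, which is its capacity in $G$. If $p=x_0$, fill the triangle $ax_0v$ towards $x_0$. Adding $vp$ raises the load of $x_0$ to at most $2$. In both cases $v$ is isolated in $F$ before $vp$ is added, so no cycle arises. This proves Claim~\ref{cl:close}.

\medskip
We call this operation \emph{closing} the left end. The closed piece meets the other pieces only in $a$ and $v$, and it contains no edge of $F$ at $a$. So it creates no cycle of $F$ together with them, and any path of $F$ that leaves it passes through $v$. The right end can be closed in the same way.

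\medskip
\noindent{\bf Case 2.1}: $v$ is adjacent to no corner outside $P$.

Orient $vp$ and $vq$ away from $v$. The only piece is $G'$, and it inherits the frame of $G$, with base $P'$. In this frame $v$ has capacity $3$. So we obtain a nice decomposition of $G$.

\medskip
\noindent{\bf Case 2.2}: $v$ is adjacent to exactly one corner outside $P$, and this corner is $a$ or $b$.

By symmetry, assume it is $a$, so the left end is long. Close the left end, and orient $va$ and $vq$ away from $v$. The other piece inherits the frame of $G$, with base $P'[v,x_n]$. There $v$ takes the role of $x_0$ and has capacity $2$. So the rest of the load of $v$ is at most $1+2=3$, and (1) holds. No passive corner is linked to $v$, and hence none is linked to $x_0$. So (2) holds.

\medskip
\noindent{\bf Case 2.3}: both ends are long, and $v$ is adjacent to $a$ and $b$ but to no other corner.

Close both ends, and orient $va$ and $vb$ away from $v$. One piece remains.

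If the frame of $G$ is of Type II, this piece is bounded by the triangle $avb$, and we fill it towards $v$.

If the frame is of Type I, this piece is bounded by the $4$-cycle $havb$. By (ii) and symmetry, assume $a$ is active. By (i), $a$ has capacity $2$. Give the piece the following frame of Type I. The base is the edge $av$, the left end is long with corner $h$, the middle corner is $b$, and the right end is short with active corner $v$. The reserve is held by whichever of $h,b$ holds the reserve of the right end of $G$. Then $a,h,b$ have the same capacities as in $G$, and $v$ has capacity $1$.

For both types, the rest of the load of $v$ is at most $1+1+1=3$, so (1) holds. The passive corners of $G$ are passive in the remaining piece, so they are linked neither to another corner of $G$ nor to $v$. Hence they are not linked to $x_0$ or $x_n$, and (2) holds.

\medskip
\noindent{\bf Case 2.4}: the frame is of Type I and $vh\in E(G)$.

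The edge $vh$ divides $G'$ into a \emph{left half}, containing $P'[x_0,v]$, and a \emph{right half}, containing $P'[v,x_n]$. We describe how to treat the left half, including the edge $vp$ and the edge $va$ if it is a chord, but not $vh$. The right half is treated symmetrically.

\smallskip
First assume that $a$ is passive.
\begin{itemize}
\item If the left end is long and $va\in E(G)$, close the left end and orient $va$ away from $v$. Fill the triangle $avh$ towards the holder of the reserve of the left end.
\item Otherwise the left half is a single piece. Orient $vp$ away from $v$. Use the frame of Type I with base $P'[x_0,v]$, the same left end as $G$ (with the same holder of its reserve, if it is long), middle corner $h$, and a short right end with active corner $v$.
\end{itemize}
In both cases we obtain the following.
\begin{itemize}
\item[(P)] In this half, $F$ is a forest, and $v$ has out-degree $1$ and load at most $1$. The load of $h$ is at most $1$ if it holds the reserve of this end, and is $0$ otherwise. All other loads are within the capacities of $G$. Neither $a$ nor $h$ is linked to another vertex of $\{a,h,x_0,v\}$.
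\end{itemize}

Next assume that $a$ is active. By (i), its capacity is $2$ if the left end is long, and $1$ if it is short.
\begin{itemize}
\item If the left end is long and $va\in E(G)$, close the left end, fill the triangle $avh$ towards $a$, and put $va$ into $F$. Then $a$ and $v$ each have load at most $2$. They are not linked before $va$ is added.
\end{itemize}
Otherwise the left half is a single piece. We decompose it in one of the following ways, and then put $vp$ into $F$.
\begin{itemize}
\item If $p\neq x_0$, use the frame of Type I with base $P[x_0,p]$, the same left end as $G$ with $a$ active, middle corner $h$, and a long right end whose corner $v$ holds its reserve. Here $p$ has capacity $2$, $v$ has capacity $1$, and $h$ has capacity $0$.
\item If $p=x_0$ and the left end is short, the piece is bounded by the triangle $x_0vh$. Fill it towards $v$.
\item If $p=x_0$ and the left end is long, the piece is bounded by the $4$-cycle $hax_0v$. Use the frame of Type I whose base is the edge $ax_0$, whose left end is long with corner $h$, whose middle corner $v$ holds the reserve, and whose right end is short with active corner $x_0$. Here $h,a,x_0,v$ have capacities $0,2,1,1$.
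\end{itemize}
In each of these three cases, $v$ has capacity $1$ in the piece, and the capacity of $p$ in the piece is one less than in $G$. Moreover, $v$ and $p$ are not linked in the piece, by (2). So whenever $a$ is active we obtain the following.
\begin{itemize}
\item[(A)] In this half, $F$ is a forest, $v$ has out-degree $0$ and load at most $2$, and $h$ has load $0$. All other loads are within the capacities of $G$.
\end{itemize}

Now we combine the halves. They share only $v$ and $h$, and these two vertices are linked in neither half. So the union of the two forests is a forest, and it remains one if $vh$ is added.

If $h$ is active, then both halves satisfy (P), and we put $vh$ into $F$. Then $v$ has out-degree $2$, and the rest of its load is at most $1+1+1=3$. The load of $h$ is at most $1$ plus the number of reserves it holds. By (P), the components of $F$ containing $a$ and $b$ avoid $v$ and $h$, so each stays within its own half. Hence (2) follows from (P).

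If $h$ is passive, then by symmetry we may assume that the left half satisfies (A) and the right half satisfies (P). Orient $vh$ away from $v$. Then $v$ has out-degree $2$, and the rest of its load is at most $2+1=3$. The load of $h$ is at most the number of reserves it holds. In the right half, neither of the passive corners $h,b$ is linked to another vertex of $\{h,b,x_n,v\}$, and the left half has no edge of $F$ at $h$. So their components stay within the right half, and (2) holds.

This completes the proof of Lemma~\ref{lem:main}, and hence of Theorems~\ref{thm:faces} and~\ref{thm:main}.
\end{proof}

\medskip

Abe, Kim and Ozeki \cite{AKO} proved that every $K_5$-minor-free graph becomes $2$-degenerate after the deletion of a forest. No degree bound can be added to their result. The graph $K_{3,n}$ has no $K_5$-minor, deleting a subgraph of maximum degree $d$ from it leaves a copy of $K_{3,n-3d}$, and $K_{3,27}$ is not $3$-choosable.

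The known examples that require maximum degree $4$ have separating triangles. Knauer and Ueckerdt \cite{KU} showed that a $4$-connected planar triangulation decomposes into two trees and a path. For a $2$-degenerate remainder, the icosahedron shows that maximum degree $2$ is not enough. This leaves the following question.

\begin{question}
Does every $4$-connected planar graph $G$ have a forest $F$ with $\Delta(F)\le 3$ such that $G-E(F)$ is $2$-degenerate?
\end{question}

\end{document}
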